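\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\hgt}{ht}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[A short proof of the generalized lifting property]{A short classification-free proof of the generalized lifting property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caselli and Sentinelli [\emph{The generalized lifting property of Bruhat intervals}, J. Algebraic Combin. 45 (2017), 687--700] proved that the finite simply-laced Coxeter groups are exactly those in which all Bruhat intervals have the generalized lifting property, and they asked for a proof that avoids the classification. We give a short one. It also shows that in every other Coxeter group the property already fails for an interval of length two.
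\end{abstract}

\maketitle

\section{Introduction}

Bruhat interval polytopes arose in the work of Kodama and Williams \cite{KW} on the full Kostant--Toda hierarchy. To describe their faces, Tsukerman and Williams \cite{TW} showed that for any two permutations $u<v$ there is a transposition $t$ with $u\lhd ut\leq v$ and $u\leq vt\lhd v$, where $\lhd$ is the covering relation of the Bruhat order. In fact any $t$ that is minimal in the root order subject to $u<ut$ and $vt<v$ will do. They called this the generalized lifting property, the classical lifting property being the case in which $t$ is a simple reflection.

Caselli and Sentinelli \cite{CS} extended this result to all finite simply-laced Coxeter groups, and proved that every other Coxeter group of finite rank has an interval for which no reflection works. A weaker property, valid in all Coxeter groups, was later found by Caselli, D'Adderio and Marietti \cite{CDM}. The proof in \cite{CS}, the only one we know of, computes the root order and the inversion sets of all reflections in $D_n$ and in $E_8$. These data are used first in a bijection that gives the two covering relations, and then in an induction that gives the two inequalities. The converse is obtained from the geometry of alcoves and galleries in affine Weyl groups. The problem of finding a classification-free proof is raised in the introduction of \cite{CS}.

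Our aim is to give such a proof, for both directions. We keep the inductive scheme of \cite{CS}, which replaces $(u,v,t)$ by $(us,vs,sts)$ for a simple reflection $s$. There $s$ is chosen case by case. We show that any $s$ that lowers the root of $t$ works, and that $s$ is a descent of all or none of $u,v,ut,vt$. A single induction then gives the covering relations together with the inequalities, and neither the tables nor the bijection are needed. For the converse we exhibit one interval of length two, which starts at the longest element of a finite parabolic subgroup. It extends the dihedral example \cite[Example 6.1]{CS} and covers the affine groups as well, with no use of alcoves.

In \S\ref{notation} we collect the textbook facts on which we rely. In \S\ref{finite} we prove the inductive step. In \S\ref{infinite} we recall a classical fact about infinite simply-laced groups and prove it without the list of Dynkin diagrams. The main theorem is deduced in \S\ref{GLP}.

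\section{Notation and preliminaries}\label{notation}

Our references for Coxeter groups are \cite{BB} and \cite{Hum}. Throughout, $(W,S)$ is a Coxeter system with $S$ finite. (This is implicit in \cite{CS} and cannot be dropped: by \cite{TW}, the group of finitely supported permutations of $\mathbb N$ has the generalized lifting property.) We write $m$ for the Coxeter matrix, $T$ for the set of reflections, $\ell$ for the length, $\leq$ for the Bruhat order, and $W_J$ for the subgroup generated by $J\subseteq S$. We set $\ell(u,v):=\ell(v)-\ell(u)$ and $D_R(w):=\{s\in S\mid ws<w\}$. Thus $u\lhd v$ if and only if $u<v$ and $\ell(u,v)=1$. The system is \emph{simply-laced} if all entries of $m$ are at most $3$.

We need two properties of the Bruhat order. The first is that an interval $[u,v]$ with $\ell(u,v)=2$ has exactly four elements \cite[Lemma 2.7.3]{BB}. The second is the lifting property \cite[Proposition 2.2.7]{BB}.

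\begin{prop}\label{lifting}
If $u<v$ and $s\in D_R(v)\setminus D_R(u)$, then $us\leq v$ and $u\leq vs$.
\end{prop}

\begin{cor}\label{shift}
Suppose that $s\in S$ lies in both or in neither of $D_R(x)$ and $D_R(y)$. Then $\ell(x,y)=\ell(xs,ys)$, and $x\leq y$ if and only if $xs\leq ys$.
\end{cor}
\begin{proof}
The first claim is clear. For the second we may assume by symmetry that $xs<x$ and $ys<y$. Either inequality implies $xs<y$, and Proposition \ref{lifting} applied to $xs<y$ gives both.
\end{proof}

Let $V$ be the geometric representation of $W$, with basis of simple roots $\{\alpha_s\mid s\in S\}$ and invariant form
\[
(\alpha_s,\alpha_r)=-2\cos\bigl(\pi/m(s,r)\bigr).
\]
The \emph{height} $\hgt(x)$ of $x\in V$ is the sum of its coordinates. We call $x$ \emph{positive}, and write $x>0$, if it is nonzero and has non-negative coordinates; we write $x\prec y$ if $y-x>0$. Every root $\beta$ is positive or negative and satisfies $(\beta,\beta)=2$. Each $t\in T$ has a unique positive root $\alpha_t$ with
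\[
t(x)=x-(x,\alpha_t)\alpha_t\qquad(x\in V),
\]
and $\alpha_{wtw^{-1}}=\pm w(\alpha_t)$. The roots of $W_J$ are the vectors $w(\alpha_s)$ with $w\in W_J$ and $s\in J$; they span a subspace $V_J$. We use the following facts freely (see \cite[\S\S5.6, 5.7, 6.4]{Hum} and \cite[\S2.3]{BB}).
\begin{itemize}
\item We have $w<wt$ if and only if $w(\alpha_t)>0$, and $\ell(w)$ is the number of positive roots that $w$ makes negative. In particular $s\in S$ permutes the positive roots other than $\alpha_s$.
\item The group $W_J$ is finite if and only if the form is positive definite on $V_J$. In this case its longest element $w_J$ satisfies $\ell(w_Jw)=\ell(w_J)-\ell(w)$ for all $w\in W_J$.
\end{itemize}
Let $Q$ be the $\mathbb Z$-span of the simple roots. If $W$ is simply-laced, then $Q$ contains all roots, the form is integral on $Q$, and $(x,x)$ is even for $x\in Q$.

Following \cite{CS}, we order $T$ by setting $p\prec t$ if $\alpha_p\prec\alpha_t$, and for $u,v\in W$ we put
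\begin{align*}
AD(u,v)&:=\{t\in T\mid u<ut,\ vt<v\}\\
&\phantom{:}=\{t\in T\mid u(\alpha_t)>0,\ v(\alpha_t)<0\}.
\end{align*}
If $u<v$, then $v$ makes more positive roots negative than $u$ does. So $AD(u,v)$ is finite and nonempty, and it has a minimal element.

\section{Finite simply-laced groups}\label{finite}

In this section $W$ is finite and simply-laced. We start with a standard lemma.

\begin{lem}\label{roots}
Let $\beta\in Q$ be positive, with $(\beta,\beta)=2$.
\begin{enumerate}
\item If $s\in S$ and $\beta\neq\alpha_s$, then $(\beta,\alpha_s)\in\{-1,0,1\}$.
\item If $\beta$ is not a simple root, there is $s\in S$ such that $(\beta,\alpha_s)=1$ and $s(\beta)=\beta-\alpha_s>0$.
\item The vector $\beta$ is a root.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the strict Cauchy--Schwarz inequality. Write $\beta=\sum b_s\alpha_s$. Since $\sum b_s(\beta,\alpha_s)=2$, some $s$ has $b_s\geq1$ and $(\beta,\alpha_s)>0$, which gives (2). Part (3) follows from (2) by induction on the height.
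\end{proof}

The next result is the heart of the proof. It is a uniform version of \cite[Propositions 3.7 and 4.10]{CS}.

\begin{prop}\label{step}
Let $u,v\in W$ and let $t\notin S$ be a minimal element of $AD(u,v)$. Then there is $s\in S$ such that $sts\prec t$ and
\begin{enumerate}
\item $s$ lies in all or in none of $D_R(u)$, $D_R(v)$, $D_R(ut)$, $D_R(vt)$;
\item $sts$ is a minimal element of $AD(us,vs)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\beta:=\alpha_t$, take any $s$ as in Lemma \ref{roots}(2), and put $\alpha:=\alpha_s$ and $\gamma:=s(\beta)=\alpha_{sts}$. Since $(\alpha,\beta)=1$,
\[
\beta=\alpha+\gamma\qquad\text{and}\qquad t(\alpha)=-\gamma .
\]
In particular $s\prec t$ and $sts\prec t$, so neither $s$ nor $sts$ lies in $AD(u,v)$.

(1) As $u(\alpha)+u(\gamma)>0$, one of the roots $\alpha,\gamma$ has positive image under $u$. Its reflection is not in $AD(u,v)$, so it has positive image under $v$ too. As $v(\alpha)+v(\gamma)<0$, the other root has negative image under $v$, and hence, for the same reason, under $u$. Therefore the four roots
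\[
u(\alpha),\qquad v(\alpha),\qquad ut(\alpha)=-u(\gamma),\qquad vt(\alpha)=-v(\gamma)
\]
have the same sign.

(2) We have $us(\gamma)=u(\beta)>0$ and $vs(\gamma)=v(\beta)<0$, so $sts\in AD(us,vs)$. Suppose that $p\in AD(us,vs)$ and $\alpha_p\prec\gamma$. By (1) we have $p\neq s$. So $s(\alpha_p)$ is the positive root of $sps$, and $sps\in AD(u,v)$. But Lemma \ref{roots}(1) gives
\[
s(\alpha_p)=\alpha_p-(\alpha_p,\alpha)\alpha\preceq\alpha_p+\alpha\prec\gamma+\alpha=\beta,
\]
against the minimality of $t$.
\end{proof}

\section{Infinite simply-laced groups}\label{infinite}

We need only one fact about these groups.

\begin{prop}\label{affine}
Let $W$ be infinite and simply-laced. Then there are $J\subset S$ with $W_J$ finite, $r\in S\setminus J$, and a root $\theta$ of $W_J$ such that $(\theta,\alpha_r)=-2$.
\end{prop}

This is classical. Such a group has a parabolic subgroup of type $\tilde A$, $\tilde D$ or $\tilde E$, and one takes for $W_J$ the underlying finite Weyl group, for $r$ the additional generator and for $\theta$ the highest root (see \cite[\S\S2.5--2.7, 4.7]{Hum}). The same reduction to affine groups is quoted in \cite{CS}. A reader who accepts it can skip the proof below, whose only purpose is to avoid the classification. Its first half is Ovsienko's argument on critical quadratic forms (see \cite[\S1.0]{Rin}). Its second half is an arithmetic version of the existence of special vertices of an alcove \cite[Ch.~V, \S3.10]{Bou}.

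\begin{proof}
Shrinking $S$, we may assume that $W_J$ is finite for all $J\subsetneq S$. The form is integral and not positive definite, so $(\delta,\delta)\leq0$ for some nonzero $\delta=\sum d_s\alpha_s\in Q$. Replacing each $d_s$ by $|d_s|$ does not increase $(\delta,\delta)$, so we can choose $\delta$ positive, and of least possible height $h$. Then the $d_s$ have greatest common divisor $1$. They are all nonzero, because the form is positive definite on $V_J$ for $J\subsetneq S$. In particular $h\geq|S|\geq3$.

For every $s\in S$ the minimality of $h$ gives $(\delta-\alpha_s,\delta-\alpha_s)\geq2$, that is,
\[
2(\delta,\alpha_s)\leq(\delta,\delta)\leq0 .
\]
Multiplying by $d_s$ and summing, we get $2(\delta,\delta)\leq h(\delta,\delta)$. Hence $(\delta,\delta)=0$. Since $\sum d_s(\delta,\alpha_s)=0$ and no term is positive, $\delta$ is orthogonal to all of $V$.

We claim that $d_r=1$ for some $r$. Choose a linear form $f$ on $V$ with $f(Q)\subseteq\mathbb Z$ and $f(\delta)=1$, and put
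\[
F(x):=\tfrac12(x,x)+f(x)-\tfrac1h\hgt(x).
\]
This function is invariant under translation by $\mathbb R\delta$, and its quadratic part is positive definite on a complement $V_J$ of $\mathbb R\delta$. So $F$ is bounded below. As $F(Q)\subseteq\frac1h\mathbb Z$, the restriction of $F$ to $Q$ attains its minimum at some $y$. The integers $n_s:=(y,\alpha_s)+f(\alpha_s)$ satisfy
\[
n_s+1-\tfrac1h=F(y+\alpha_s)-F(y)\geq0,
\]
so they are non-negative. Since $\sum d_sn_s=(y,\delta)+f(\delta)=1$, the claim follows.

Now let $J:=S\setminus\{r\}$ and $\theta:=\delta-\alpha_r$. Then $\theta$ is a positive vector of $Q\cap V_J$ with $(\theta,\theta)=2$ and $(\theta,\alpha_r)=-2$. It is a root of $W_J$ by Lemma \ref{roots}(3).
\end{proof}

\section{The generalized lifting property}\label{GLP}

An interval $[u,v]$ with $u<v$ has the \emph{generalized lifting property} (GLP) if there is $t\in T$ such that $u\lhd ut\leq v$ and $u\leq vt\lhd v$. We first prove \cite[Theorems 6.2 and 6.3]{CS}.

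\begin{thm}\label{positive}
Let $W$ be finite and simply-laced, let $u,v\in W$, and let $t$ be any minimal element of $AD(u,v)$. Then $u\lhd ut$ and $vt\lhd v$. If moreover $u<v$, then $ut\leq v$ and $u\leq vt$.
\end{thm}
\begin{proof}
We use induction on $\hgt(\alpha_t)$. If $t\in S$, the covering relations are clear and the rest is Proposition \ref{lifting}. Otherwise take $s$ as in Proposition \ref{step}. By induction the theorem holds for $(u',v',t'):=(us,vs,sts)$. Right multiplication by $s$ sends $u,v,ut,vt$ to $u',v',u't',v't'$ respectively. By Proposition \ref{step}(1) and Corollary \ref{shift}, the two quadruples have the same order relations and the same length differences. So the theorem holds for $(u,v,t)$.
\end{proof}

The same induction recovers the recursion \cite[Proposition 6.4]{CS} for the $R$-polynomials, which in type $A$ is due to \cite{TW}. We refer to \cite[Theorem 5.1.1]{BB} for their definition.

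\begin{cor}
In the situation of Theorem \ref{positive}, with $u<v$, we have
\[
R_{u,v}=qR_{ut,vt}+(q-1)R_{u,vt}.
\]
\end{cor}
\begin{proof}
For $t\in S$ this is part of the definition. The definition also gives $R_{x,y}=R_{xs,ys}$ under the hypothesis of Corollary \ref{shift}, so the identity passes from $(u',v',t')$ to $(u,v,t)$.
\end{proof}

We turn to the converse.

\begin{thm}\label{negative}
Let $(W,S)$ be a Coxeter system. Suppose that there are $J\subset S$ with $W_J$ finite, $r\in S\setminus J$, and a root $\theta$ of $W_J$ such that $c:=-(\theta,\alpha_r)>1$. Then $W$ has an interval of length two without the GLP.
\end{thm}
\begin{proof}
Choose $w\in W_J$ and $s\in J$ with $w(\theta)=\alpha_s$, and put
\[
t:=wrw^{-1},\qquad u:=w_J,\qquad v:=uts .
\]
Let $\alpha:=\alpha_s$ and $\beta:=w(\alpha_r)$, so that $(\alpha,\beta)=-c$. Elements of $W_J$ do not change the $\alpha_r$-coordinate of a vector. Hence the roots
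\[
\beta,\qquad s(\beta)=\beta+c\alpha,\qquad t(\alpha)=\alpha+c\beta,\qquad st(\alpha)
\]
have positive $\alpha_r$-coordinate, and so do their images under $u$. They are the positive roots of $t$, $sts$, $tst$ and $ststs$ respectively. Since $\alpha$ and $\beta$ are linearly independent and $c>1$, the reflections $s,t,sts,tst$ are distinct.

From $u(\beta)>0$ and $ut(\alpha)>0$ we get $u<ut<v$. From $u(s(\beta))>0$ and $usts(st(\alpha))=-u(\alpha)>0$ we get $u<usts<(usts)(ststs)=v$. On the other hand $v=(uw)\,r\,w^{-1}s$ and $\ell(uw)=\ell(u)-\ell(w)$, so $\ell(v)\leq\ell(u)+2$. Thus $\ell(u,v)=2$ and
\[
[u,v]=\{u,\ ut,\ usts,\ v\}.
\]
If a reflection $p$ gave the GLP, both $up$ and $vp$ would lie in $\{ut,usts\}$. The condition on $up$ forces $p=t$ or $p=sts$. But then $vp=utst$ or $vp=us$, and neither lies in $\{ut,usts\}$.
\end{proof}

\begin{ex}\label{examples}
If $4\leq m(s,r)\leq\infty$, the theorem applies with $J=\{s\}$ and $\theta=\alpha_s$, since $c=2\cos(\pi/m(s,r))\geq\sqrt2$. It gives the interval $[s,srs]$ of \cite[Example 6.1]{CS}. In type $\tilde A_2$, with $J=\{s_1,s_2\}$, $r=s_0$, $\theta=\alpha_{s_1}+\alpha_{s_2}$ and $w=s_2$, it gives $[s_2s_1s_2,\ s_2s_1s_0s_2s_1]$.
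\end{ex}

We can now conclude. The equivalence of (1) and (2) below is the main theorem of Caselli and Sentinelli \cite[Theorem 6.9]{CS}.

\begin{thm}\label{main}
For a Coxeter system $(W,S)$ of finite rank the following are equivalent:
\begin{enumerate}
\item $W$ is finite and simply-laced;
\item every Bruhat interval $[u,v]$ with $u<v$ has the GLP;
\item every Bruhat interval of length two has the GLP.
\end{enumerate}
\end{thm}
\begin{proof}
Since $AD(u,v)$ has a minimal element whenever $u<v$, Theorem \ref{positive} shows that (1) implies (2). Clearly (2) implies (3). If (1) fails, the hypothesis of Theorem \ref{negative} holds, by Example \ref{examples} when $W$ is not simply-laced and by Proposition \ref{affine} otherwise. So (3) fails.
\end{proof}

\end{document}
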